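# Snell's law for a vortex dipole at a sharp density step, derived from the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

## Abstract

**A quantum vortex dipole that meets a density step in a planar Bose–Einstein condensate is refracted like a ray of light. The known Snell's law for this process assumes that the dipole leaves the interface intact and emits no sound. We examine both assumptions in the full Gross–Pitaevskii equation. For a monotone step of any height and width, we show that the normal impulse of every finite-energy state changes monotonically, which rules out indefinite capture by the interface. For a step as narrow as the healing length, we then take the large-dipole limit at fixed relative refractive index. We prove that a dipole incident obliquely from the dense side radiates no energy in this limit and obeys Snell's law at all later times. From the dilute side we prove the law as an inequality for all dipoles, and construct refracted and totally reflected solutions that attain it. The reflected solutions reveal a second critical angle, $\sin\theta_s=\sqrt{\sin\theta_c}$, at which the limiting capture length diverges.**

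## 1 Introduction

A vortex and an antivortex in a planar superfluid travel together in a straight line, carrying a definite energy and momentum. When the background density changes across a line, the pair turns. This makes vortex dipoles natural candidates for an optics of quantized vorticity.

Cawte, Yu, Anderson and Bradley [1] formulated the corresponding law of refraction. For a dipole of size $d$ moving at angle $\theta$ to the normal, in fluid of density $\rho$ and healing length $\xi$, it reads

$$\rho_i d_i\sin\theta_i=\rho_f d_f\sin\theta_f,\qquad \rho_i\ln\frac{\alpha d_i}{\xi_i}=\rho_f\ln\frac{\alpha d_f}{\xi_f},\tag{1}$$

with $\alpha\simeq2.07$. They assumed that an outgoing dipole exists and that sound emission is negligible, and tested (1) by simulating the Gross–Pitaevskii equation (GPE). They also observed long episodes of capture by the interface. They asked why these last so long and whether they can last forever.

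A similar conservation argument had been given for shallow-water vortex pairs at a step in depth [2]. A Snell's law also holds in a model of poles with position-dependent strengths [3], and ray-like dipole motion has been observed in a smoothly varying fluid of light [4].

Rigorous derivations of vortex motion from the GPE cover uniform backgrounds [5, 6] and smooth ones [7, 8]. The closest is that of Kurzke, Marzuola and Spirn [8], whose scaling of the density contrast we adopt. Their vortex Hamiltonian yields Snell's law for a gentle ramp. Their theorem holds on a fixed time interval and requires a background that is smooth on the scale of the vortex separation. It therefore excludes the step of [1], which is a few healing lengths wide. A vortex crossing such a step acquires an unbounded velocity in the point-vortex limit.

In this work we treat the sharp step directly. We show that the force exerted by a monotone interface has a fixed sign for every state of the condensate, a property of Morawetz type [9]. A lower bound on this force then gives an upper bound on the energy lost to sound, uniformly in time.

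Section 2 fixes the model and lists the results we quote. Section 3 states the refraction laws, and Section 4 proves them. Section 5 compares them with the simulations of [1] and concludes.

## 2 Background

### 2.1 Gross–Pitaevskii equation

We set $\hbar=m=1$. Length is measured in a unit comparable to the dipole size, and density in units of its value on the dilute side $x<0$. With $\varepsilon$ the healing length on that side, the planar GPE is

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+\varepsilon^{-2}\big(|\psi|^2-b(x)\big)\psi,\qquad b(x)=1+\delta B(x/\varepsilon).\tag{2}$$

Here $\delta>0$ is the contrast. The profile $B$ is nondecreasing and tends exponentially to $0$ at $-\infty$ and to $1$ at $+\infty$. Both a discontinuous step and the $\tanh^6$ step of [1] are allowed.

The ground state $\eta(x)$ solves $\varepsilon^2\eta''=2(\eta^2-b)\eta$, and its density $\rho=\eta^2$ runs between $1$ and $1+\delta$. It satisfies

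$$\rho'>0,\qquad\text{and, for }\delta\le1,\qquad \rho'\le C\frac{\delta}{\varepsilon}e^{-|x|/C\varepsilon}.\tag{3}$$

To see this, let a subscript $h$ denote evaluation at $x+h$, with $h>0$. The ratio $q=\eta/\eta_h$ tends to $1$ at infinity and obeys $\varepsilon^2(\eta_h^2q')'=2\eta\eta_h(\eta^2-\eta_h^2+b_h-b)$. It has no maximum above $1$, so $\eta'\ge0$. Differentiation gives $-\varepsilon^2\eta'''+2(3\eta^2-b)\eta'=2b'\eta$. Strict positivity follows from the maximum principle. The upper bound follows by comparison with $-\varepsilon^2\partial_x^2+2$.

Following [10] we write $\psi=\eta w$, so that

$$i\partial_tw=-\frac1{2\rho}\nabla\cdot(\rho\nabla w)+\frac{\rho}{\varepsilon^2}(|w|^2-1)w.\tag{4}$$

The conserved excitation energy is

$$E=\int\Big[\frac\rho2|\nabla w|^2+\frac{\rho^2}{2\varepsilon^2}(1-|w|^2)^2\Big].\tag{5}$$

We denote by $E_0\le E$ the same integral with $\rho$ replaced by $1$. The current $j=\operatorname{Im}(\bar w\nabla w)$ obeys

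$$\rho\,\partial_t|w|^2+\nabla\cdot(\rho j)=0.\tag{6}$$

Throughout, solutions have finite energy and $\nabla w\in H^1$. By the standard argument of [11] they are global, with $w(t)-w(0)$ continuous in $H^2$.

### 2.2 Vortex dipoles

Outside a large disc, $w=|w|e^{i\varphi}$ with a single-valued phase. Extend $\varphi$ to the whole plane. For a bounded divergence-free field $X$, the integral

$$\langle X\rangle=\int X\cdot(j-\nabla\varphi)\tag{7}$$

converges absolutely and does not depend on the extension. It equals $\int X\cdot j$ when $X\in L^2$. The impulse and the momentum along the interface are

$$I=(\langle e_x\rangle,\langle e_y\rangle),\qquad P=\langle\rho e_y\rangle.$$

We define the size, direction and free velocity of a state by

$$d=\frac{|I|}{2\pi},\qquad \sin\theta=\frac{I_y}{|I|},\qquad v=\frac{2\pi I}{|I|^2}.\tag{8}$$

For a point-vortex dipole these have their usual meanings. The energy in excess of an ideal dipole, which includes any sound, is

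$$E_{\rm ex}=E_0-2\pi\ln(\alpha d/\varepsilon).\tag{9}$$

The constant $\alpha$ is defined by the energy $\pi\ln(\alpha R/\varepsilon)+o(1)$ of one exact vortex in a disc of radius $R\gg\varepsilon$.

We use three published results. Below, $\nabla^\perp=(-\partial_y,\partial_x)$.

**(R1)** [12, Theorem 1.1]. The minimum of $E_0$ at fixed $|I|=p$ increases with $p$ and tends to infinity. We write $p(E)$ for the inverse function.

**(R2)** [13, 14]. Let a unit-modulus field be given outside finitely many disjoint discs of total radius $\lambda_0$. The discs can be grown and merged into disjoint discs of any total radius $\lambda>\lambda_0$. The sum $n(\lambda)$ of their absolute winding numbers is nonincreasing. The kinetic energy in the region swept out is at least $\pi\int_{\lambda_0}^{\lambda}n(\lambda')\,d\lambda'/\lambda'$.

**(R3)** [15, Theorem 1.3 and Lemma 6.8]. Consider a disc of centre $a$ and radius $\sigma$, with $\sigma/\varepsilon\to\infty$. Suppose $\int\nabla^\perp f\cdot j=\mp2\pi f(a)+o(\sigma)$, uniformly over functions $f$ that vanish on its boundary and have $|\nabla f|\le1$. Then the disc contributes at least $\pi\ln(\alpha\sigma/\varepsilon)-o(1)$ to $E_0$.

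## 3 Snell's law for vortex dipoles

The first result involves no limit. It allows any number of vortices and any amount of sound.

**Theorem 1 (no indefinite capture).** *For every $\delta$, $\varepsilon$ and $B$, each solution conserves $P$ and satisfies*

$$\frac{dI_x}{dt}=-F,\qquad F=\int\rho'\Big[\frac{|\partial_xw|^2}{\rho}+\frac{(1-|w|^2)^2}{2\varepsilon^2}\Big]\ge0.\tag{10}$$

*Moreover $\int_{-\infty}^\infty F\,dt\le2p(E)$, and for every $R$,*

$$\int_{|x|<R}(|\psi|^2-\rho)^2\longrightarrow0\quad\text{as }t\to\pm\infty.$$

*Apart from the ground state, no solution is time-periodic up to a phase and a translation along the interface. In particular, the interface carries no solitary wave.*

For the refraction law we fix $B$ and take the limit

$$\varepsilon\to0,\qquad L=\ln(1/\varepsilon),\qquad \delta L\to\kappa\in(0,\infty).\tag{11}$$

In this limit (1) predicts a finite deflection, with relative index $e^\kappa$.

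We call a family of solutions *prepared* if, at $t=0$, $E_{\rm ex}\to0$ and $I$ has a limit with $I_y>0$. Imprinting two exact vortex cores on the ground state gives such a family. We write $d_i,\theta_i$ for the initial limits of $d,\theta$, and set $D=d_i\sin\theta_i>0$. Reflection in $y$ covers $I_y<0$, so only normal incidence is excluded.

Lemma 1 below locates one vortex and one antivortex, at $a_\pm=(x_\pm,y_\pm)$, in a prepared solution at every time. Their penetration into the dense side is measured on a logarithmic scale. Put $\ell_a=\varepsilon L^{12}$, $\ell_b=L^{-2}$, and

$$s(x)=\frac{\operatorname{sgn}x}{L}\ln\frac{\min\{\max(|x|,\ell_a),\ell_b\}}{\ell_a},\qquad S=s(x_+)+s(x_-).\tag{12}$$

Up to $o(1)$, $S=-2$ for a dipole on the dilute side, $S=0$ for one straddling the interface, and $S=2$ for one on the dense side. These descriptions always mean that both vortices are at least a fixed distance from $x=0$.

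**Theorem 2 (Snell's law).** *In the limit (11), every prepared family satisfies, uniformly in time, $d\sin\theta=D+o(1)$, $x_--x_+=D+o(1)$, and*

$$E_{\rm ex}(t)=-2\pi\ln\frac{d(t)}{d_i}-\frac{\pi\kappa}2\,[S(t)-S(0)]+o(1)\ \ge\ -o(1).\tag{13}$$

*(a) If $I_x(0)\le0$, then $E_{\rm ex}(t)\to0$ uniformly for all $t\ge0$. Hence*

$$d(t)=d_i\,e^{\kappa[S(0)-S(t)]/4}+o(1).\tag{14}$$

*(b) In that case, for $0\le t'<t$,*

$$x_\pm(t)-x_\pm(t')=\int_{t'}^tv_x\,dt+o(1)\,(1+t-t').\tag{15}$$

*The corresponding formula with $v_y$ holds for $y_\pm$ while that vortex stays at least a fixed distance from the interface.*

*(c) Suppose the dipole starts on the dense side, at bounded distance, and is incident at an angle $0<\theta_i<\pi/2$. There is a time $T$, independent of $\varepsilon$, such that for all $t\ge T$ it lies on the dilute side and*

$$d=e^{\kappa}d_i+o(1),\qquad \sin\theta=e^{-\kappa}\sin\theta_i+o(1).\tag{16}$$

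Equation (16) is the limit of (1), now obtained without any assumption about the outgoing state or the radiation.

For incidence from the dilute side, define two angles by

$$\sin\theta_c=e^{-\kappa},\qquad \sin\theta_s=e^{-\kappa/2}=\sqrt{\sin\theta_c}.\tag{17}$$

**Theorem 3 (incidence from the dilute side).** *Consider the limit (11).*

*(a) Any prepared dipole from the dilute side that reaches the dense side has $\sin\theta\ge e^\kappa\sin\theta_i-o(1)$ there. None is transmitted for $\theta_i>\theta_c$, and none straddles the interface for $\theta_i>\theta_s$.*

*(b) Let $d_i>0$ and $0<\theta_i<\pi/2$, with $\sin\theta_i\ne e^{-k\kappa/4}$ for $k=1,2,3,4$. There is a prepared family with these incoming values and $E_{\rm ex}\to0$ throughout the encounter. For $\theta_i<\theta_c$ it is refracted, with $\sin\theta_f=e^\kappa\sin\theta_i$. For $\theta_i>\theta_c$ it is totally reflected, with $d_f=d_i$ and $\theta_f=\theta_i$.*

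*(c) For $\theta_c<\theta_i<\theta_s$, these solutions straddle the interface over the limiting distance*

$$\Lambda=\frac{2d_i\sin^2\theta_i}{\sqrt{\sin^2\theta_s-\sin^2\theta_i}}.\tag{18}$$

Theorem 3 is weaker than Theorem 2 in one respect. It gives equality in Snell's law for constructed families, and only an inequality for arbitrary prepared data.

## 4 Derivations

### 4.1 Force exerted by the interface

Let $X$ be bounded, Lipschitz and divergence-free. Under a change $w\to w+\phi$ with $\phi\in H^2$, integration by parts shows that $\langle X\rangle$ changes by $\int\operatorname{Im}[\bar\phi\,X\cdot(2\nabla w+\nabla\phi)]$. Hence $d\langle X\rangle/dt=2\int\operatorname{Im}(\partial_t\bar w\,X\cdot\nabla w)$.

Insert (4) and integrate by parts. The term $X\cdot\nabla|\nabla w|^2$ integrates to zero, leaving

$$\frac{d\langle X\rangle}{dt}=\int\rho\,\partial_k\Big(\frac{X_l}{\rho}\Big)\operatorname{Re}(\partial_k\bar w\,\partial_lw)-\int X_x\,\rho'\,\frac{(1-|w|^2)^2}{2\varepsilon^2}.\tag{19}$$

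Repeated indices are summed. For compactly supported $X$, this is the vorticity identity used by Jerrard and Smets [7].

*Proof of Theorem 1.* The choice $X=\rho e_y$ gives conservation of $P$, and $X=e_x$ gives (10). Since $E_0\le E$, (R1) gives $|I_x|\le p(E)$ and hence the bound on $\int F\,dt$.

By (3), $\rho'$ has a positive minimum on $|x|\le R$. The function $N(t)=\int_{|x|<R}(1-|w|^2)^2$ is therefore integrable in time.

It is also uniformly continuous. The energy bounds $\nabla w$ in $L^2$, $|w|-1$ in $H^1$, and, through (4), $\partial_tw$ in $H^{-1}$. Interpolation makes $w(t)-w(t')$ uniformly small in $L^2\cap L^4$ as $t-t'\to0$. Thus $|w|^2-1$ is uniformly continuous in $L^2$, and $N(t)\to0$.

For a solution periodic up to the stated symmetries, $I_x$ is both periodic and monotone. Then $F=0$, so $\partial_xw=0$ and $|w|=1$. Finite energy forces $w$ to be constant. ∎

### 4.2 Energy of a dipole near the interface

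From here on we work in the limit (11). Constants $C,c>0$ and errors $o(1)$ are uniform in time.

Given points $a_\pm$, let $u=\nabla^\perp\ln(|\mathbf r-a_+|/|\mathbf r-a_-|)$ be their point-vortex flow. Put $\sigma=\varepsilon L^{10}$, and let $\Omega$ be the plane with the two discs of radius $\sigma$ about $a_\pm$ removed. Define

$$z=\nabla w-iwu,\qquad \mathcal R=\int_\Omega\Big[\frac{|z|^2}2+\frac{(1-|w|^2)^2}{2\varepsilon^2}\Big].$$

**Lemma 1.** *Suppose $E_0\le2\pi L+C$ and $\max(|I_y|,|P|)\ge c$. There are points $a_\pm$, with separation bounded above and below, such that for every Lipschitz $f$*

$$\big|\langle\nabla^\perp f\rangle+2\pi[f(a_+)-f(a_-)]\big|\le\varepsilon L^9\|\nabla f\|_\infty.\tag{20}$$

*In addition,*

$$\mathcal R\le E_{\rm ex}+o(1)\le C,\tag{21}$$

$$E=E_0+\frac{\pi\kappa}2(2+S)+o(1).\tag{22}$$

*Proof.* The first two steps adapt standard vortex-energy methods [5, 13–15].

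*Locating the vortices.* By approximation we may take $w$ smooth. We have $\int|1-|w|^2|\,|\nabla|w||\le\varepsilon E_0$. By the coarea formula, some level of $|w|$ between $1-1/L$ and $1-1/(2L)$ has length at most $C\varepsilon L^3$. The set $\{|w|\le1-1/L\}$ is therefore covered by disjoint discs of total radius $\lambda_0=C\varepsilon L^3$. Grow them using (R2).

Let $\tilde j=h(|w|^2)j$, where $h$ is smooth and $h(t)=1/t$ for $t\ge1/4$. Then

$$\|j-\tilde j\|_1\le C\|1-|w|^2\|_2\|\nabla w\|_2\le C\varepsilon L.$$

The curl of $\tilde j$ vanishes outside the discs and is bounded by $C|\nabla w|^2$. Its integral over a disc of centre $c_k$ and winding number $n_k$ is $2\pi n_k$. At total radius $\lambda\ge\lambda_0$ this gives

$$\Big|\langle\nabla^\perp f\rangle+2\pi\sum_kn_kf(c_k)\Big|\le CL\lambda\|\nabla f\|_\infty.\tag{23}$$

The hypothesis on $I_y$ or $P$ now forces $n(\lambda)\ne0$ for $\lambda\le\lambda_1=c/L$. The total winding is zero, so $n$ is even. By (R2),

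$$\pi(1-1/L)^2\int_{\lambda_0}^{\lambda_1}n\,\frac{d\lambda}\lambda\le2\pi L+C.$$

Since $\ln(\lambda_1/\lambda_0)=L-4\ln L+O(1)$, it follows that

$$\int_{\lambda_0}^{\lambda_1}(n-2)\,\frac{d\lambda}\lambda\le8\ln L+C.$$

As $n$ is nonincreasing, $n=2$ at $\lambda=C\varepsilon L^7$. The two discs with nonzero winding define $a_\pm$, and (23) gives (20) with error $C\varepsilon L^8$. Taking $f=-y$, $f=x$ and $f=\int_0^x\rho$ gives

$$I=2\pi(y_+-y_-,\ x_--x_+)+O(\varepsilon L^9),\qquad P=2\pi\int_{x_+}^{x_-}\rho\,dx+O(\varepsilon L^9).\tag{24}$$

In particular, $|a_+-a_-|=d+o(1)\ge c$.

*Unweighted energy.* Let

$$G=\ln\max(|\mathbf r-a_+|,\sigma)-\ln\max(|\mathbf r-a_-|,\sigma).$$

The field $\nabla^\perp G$ equals $u$ on $\Omega$ and is bounded inside the two discs. Applying (20) to $G$, and integrating $|\nabla G|^2$ by parts, we find

$$\int_\Omega u\cdot j=4\pi\ln\frac d\sigma+o(1),\qquad \int_\Omega|u|^2=4\pi\ln\frac d\sigma+o(1).$$

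Also $\int_\Omega(|w|^2-1)|u|^2=O(\varepsilon\sqrt L/\sigma)=o(1)$. Since $|\nabla w|^2=|z|^2+2u\cdot j-|w|^2|u|^2$, the region $\Omega$ contributes $\mathcal R+2\pi\ln(d/\sigma)+o(1)$ to $E_0$.

By (20), (R3) applies to each disc. Adding the three contributions proves (21). It also shows that $d\le C$ and that the discs contain energy $O(\ln L)$.

*Weighted energy.* Write $\rho=1+\delta q$. In $E-E_0$, the discs contribute $O(\delta\ln L)$. The terms involving $z$ or $1-|w|^2$ on $\Omega$ contribute $O(\delta\sqrt L)$. Thus

$$E-E_0=\frac\delta2\int_\Omega q|u|^2+o(1).$$

Up to an error bounded in $L^1$, we may replace $|u|^2$ by the sum of $|\mathbf r-a_\pm|^{-2}$, each cut off at unit distance.

Consider a circle of radius $R$ about a vortex at abscissa $x$. By (3), the mean of $q$ on it is $\frac12+O((|x|+\varepsilon)/R)$ for $R>2|x|$. For $R<|x|/2$ it is $\frac12(1+\operatorname{sgn}x)+O(\varepsilon/R)$. Integrating against $2\pi\,dR/R$ over $\sigma<R<1$ gives $\pi L[1+s(x)+o(1)]$. This proves (22). ∎

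For a prepared family, Lemma 1 applies at $t=0$ and gives $P=2\pi D+o(1)$. Also $E\le(1+\delta)^2E_0\le2\pi L+C$. Both $P$ and $E$ are conserved, so the lemma applies at all times. Equations (9), (21), (22) and (24) then prove the first assertions of Theorem 2, including (13).

The quantities $\langle X\rangle$ are continuous in time, uniformly for $|X|\le1$. We may therefore choose $a_\pm(t)$ piecewise constant and right-continuous, with jumps $O(\varepsilon L^9)$.

### 4.3 Vortex motion near the interface

We use (19) with two fields, fixed at the start $t_0$ of a short time interval.

- $X_1=\rho\chi(x)e_y$, where $\chi$ falls smoothly from $1$ to $0$ across the middle third of $(x_+,x_-)$.
- $X_2=\nabla^\perp f$, for a vortex at least a fixed distance from the interface. Here $f$ equals $y-y_\pm(t_0)$ near that vortex. It is supported in a disc of fixed radius that stays well away from the interface and the other vortex.

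Let $\Delta$ denote the change since $t_0$. By (20),

$$\Delta\langle X_1\rangle=-2\pi(1+O(\delta))\Delta x_++O(\varepsilon L^9),\qquad \Delta\langle X_2\rangle=\mp2\pi\Delta y_\pm+O(\varepsilon L^9).\tag{25}$$

**Lemma 2.** *Over an interval of length $\tau\le c$,*

$$|\Delta x_\pm|\le C(\tau+\varepsilon L^9),\qquad |\Delta y_\pm|\le C(\tau+\varepsilon L^9+|\Delta I_x|).$$

*The term $|\Delta I_x|$ can be omitted for a vortex at least a fixed distance from the interface.*

*Proof.* For either field, the integrand in (19) is supported a fixed distance from both vortices, apart from exponentially small terms. By (21), $d\langle X\rangle/dt$ is bounded for as long as this separation persists. Equation (25) shows that it persists for a fixed time, and gives the bound on $x_+$.

Conservation of $P$ and (24) give the bound on $x_-$. At least one vortex has $|x|\ge D/3$, and $X_2$ controls its $y$ coordinate. The other $y$ coordinate follows from $I_x$ in (24). ∎

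Next we show that sound does not affect the time-averaged current. On $\Omega$ we have $j-u=\operatorname{Im}(\bar wz)+(|w|^2-1)u$. Put $g=\operatorname{Im}(\bar wz)/|w|$ on $\Omega\cap\{w\ne0\}$, and $g=0$ elsewhere. By (21) and the Cauchy–Schwarz inequality,

$$j-u=g+g',\qquad \|g\|_2^2\le2\mathcal R,\qquad \|g'\|_1\le C\sigma\sqrt L.\tag{26}$$

An overbar on a field or integral will denote its time average. The following lemma extends the averaging argument of [5] to small scales.

**Lemma 3.** *Let $\ell_a/4\le\ell\le1$, and average over an interval of length $\tau$ with $\tau/(\varepsilon\ell\sqrt L)\to\infty$. For any centre $\mathbf r_0$, put $U(\zeta)=\ell\,\overline{(j-u)}(\mathbf r_0+\ell\zeta)$. Then $\int U\cdot M\to0$ for every uniformly bounded family of fields $M$ that converges in $L^2$.*

*Proof.* Rescaling preserves $\|g\|_2$, while the rescaled $g'$ has $L^1$ norm $O(\sigma\sqrt L/\ell)\to0$. It suffices to show that every weak $L^2$ limit of the averaged, rescaled $g$ vanishes.

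Such a limit is curl-free by (20), because $\varepsilon L^9/\ell\to0$. For a bounded Lipschitz function $A$ supported in a disc of radius $C\ell$, (6) gives

$$\Big|\overline{\int\rho j\cdot\nabla A}\Big|\le\frac C\tau\|A\|_2\sup_t\|1-|w|^2\|_2\le\frac{C\varepsilon\ell\sqrt L}\tau\to0.\tag{27}$$

When $A$ is a rescaled smooth function, replacing $\rho$ by $1$ costs $O(\delta)$. Since $\nabla\cdot u=0$, the limit is also divergence-free. A harmonic field in $L^2(\mathbb R^2)$ is zero. ∎

**Lemma 4.** *Over an interval of length $\varepsilon L^{11}/2\le\tau\le1/L$,*

$$\Big|\frac{\Delta x_\pm}\tau-v_x(t_0)\Big|\le C\big(\sup\mathcal R+|\Delta I_x|\big)+o(1).\tag{28}$$

*The same bound holds for $\Delta y_\pm/\tau-v_y(t_0)$ if that vortex is at least a fixed distance from the interface.*

*Proof.* Let $Z=\chi e_y$ or $Z=X_2$. Up to $o(1)$, the right side of (19) is $\int\partial_kZ_l\operatorname{Re}(\partial_k\bar w\,\partial_lw)$. On $\Omega$,

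$$\operatorname{Re}(\partial_k\bar w\,\partial_lw)=u_ku_l+u_k(j-u)_l+u_l(j-u)_k+\operatorname{Re}(\bar z_kz_l)-(|w|^2-1)u_ku_l.$$

The last two terms contribute $O(\mathcal R)+o(1)$.

The terms linear in $j-u$ give $\int M(t)\cdot(j-u)$, with $M_l=(\partial_kZ_l+\partial_lZ_k)u_k$. By Lemma 2, $M(t)-M(t_0)$ is $O(|\Delta I_x|)+o(1)$ in $L^2\cap L^\infty$, so (26) bounds its contribution by the same amount. After centring at $a_+(t_0)$, the fields $M(t_0)$ form a relatively compact family in $L^2$. Their contribution averages to $o(1)$ by Lemma 3 with $\ell=1$.

For the first term, use $\partial_k(u_ku_l)=\frac12\partial_l|u|^2$ away from the vortices, and integrate by parts. The field $Z$ is constant near each vortex. Only small circles about $a_\pm$ contribute, giving

$$\int\partial_kZ_l\,u_ku_l=2\pi\,[Z(a_+)-Z(a_-)]\times v(t)+o(1).$$

Here we used that the velocity induced at each vortex by its partner is $v+o(1)$, by (24).

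Now integrate in time and use (25). The result for $x_-$ follows from conservation of $P$. ∎

The final lemma bounds the force on a vortex very close to the step. Its constant is sharp, since $\pi\delta/(2\ell)$ is the slope of the energy (22).

**Lemma 5.** *If at time $t_0$ a vortex is at distance $\ell$ from the interface, with $\ell_a/4\le\ell\le4\ell_b$, then*

$$I_x(t_0)-I_x(t_0+\ell^2)\ge(1-o(1))\,\frac{\pi\delta}{2\ell}\,\ell^2.\tag{29}$$

*Proof.* There is nothing to prove if the left side exceeds $\pi\delta\ell/2$. Otherwise, Lemma 2 shows that the vortex moves by $o(\ell)$ during the interval.

Rescale by $\ell$ about the nearest point $\mathbf r_0$ of the interface. Along a subsequence, $u$ converges locally in $L^1$ to the field $u^\infty$ of one vortex at $(\pm1,0)$. On the interface, $u_x^\infty=\pm y/(1+y^2)$.

Take a smooth $\Psi$ with compact support in $|x|<1/2$, and put $A=\Psi((\mathbf r-\mathbf r_0)/\ell)$. Let $H=(1-1/\rho)/\delta$. By (3), $H$ tends to the unit step after rescaling, and $\rho H'=\rho'/(\delta\rho)$. Apply (27) to $HA$, and then Lemma 3:

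$$\overline{\int\frac{\rho'}{\delta\rho}Aj_x}=-\overline{\int\rho H\,j\cdot\nabla A}+o(1)\ \longrightarrow\ -\int_{x>0}u^\infty\cdot\nabla\Psi=\int_{x=0}\Psi u_x^\infty\,dy.$$

The weight $\rho'/\delta$ has unit mass and width $O(\varepsilon)\ll\ell$. Hence

$$\frac1\ell\int\frac{\rho'}{\delta\rho}A^2|w|^2\longrightarrow\int_{x=0}\Psi^2\,dy.$$

Here replacing $|w|^2$ by $1$ costs $O(\sqrt{\varepsilon L/\ell})$, by (3) and Cauchy–Schwarz.

Expanding $|\partial_xw-iAw/\ell|^2\ge0$ gives $|\partial_xw|^2\ge2Aj_x/\ell-A^2|w|^2/\ell^2$. Inserting this in (10), we obtain

$$\liminf\frac\ell\delta\,\overline F\ge\int_{x=0}(2\Psi u_x^\infty-\Psi^2)\,dy.$$

The supremum of the right side over $\Psi$ is $\int y^2(1+y^2)^{-2}dy=\pi/2$. ∎

### 4.4 High- to low-density trajectories

*Proof of Theorem 2(a).* Let $\Phi(p)=\pi\ln(p^2+P^2)$, and define

$$Q(t)=\Phi(I_x(0))-\Phi(I_x(t))-\frac{\pi\kappa}2\,[S(t)-S(0)].$$

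By (13) and (21), $E_{\rm ex}=Q+o(1)$ and $\mathcal R\le Q+o(1)$. We must show that $Q\le o(1)$. Since $I_x(0)\le0$, Theorem 1 makes $\Phi(I_x(t))$ nondecreasing. Also $\Phi'(I_x)=v_x+o(1)$, and $\Phi''$ is bounded.

Call a time *active* if some vortex has $\ell_a/2\le|x|\le2\ell_b$. At most one vortex can satisfy this, because $x_--x_+\to D$. Let $t_1$ be the first active time and $\ell_1$ the corresponding distance. Open a window $[t_1,t_1+\ell_1/L]$. Start the next window at the first active time at or after its end, and continue in this way.

Between windows each vortex stays on one plateau of $s$, since its jumps are much smaller than $\ell_a$. There $S$ is constant and $Q$ cannot increase.

During window $k$, Lemma 2 keeps the active vortex at distance $\ell_k(1+O(1/L))$. Thus $S$ varies by $O(L^{-2})$, and $Q(t)\le Q(t_k)+O(L^{-2})$ throughout the window.

Let $J_k$ be the decrease of $I_x$ in this window. Since $\ell_k\le2L^{-2}$, intervals of the kind used in Lemma 5 fill all but a fraction $O(1/L)$ of it. Summing (29) gives

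$$J_k\ge(1-o(1))\frac{\pi\delta}{2\ell_k}\frac{\ell_k}L=(1-o(1))\frac{\pi\kappa}{2L^2}.\tag{30}$$

The impulse is bounded, so $\sum_kJ_k\le C$. There are therefore at most $CL^2$ windows in the whole future evolution.

By (30), the increase of $\Phi(I_x)$ in window $k$ satisfies

$$\Delta\Phi\ge\frac{\pi\kappa}{2L^2}\big(|v_x(t_k)|-o(1)\big).\tag{31}$$

On the other hand, $0\le s'(x)\le1/(L|x|)$. With $Q_k=\max(Q(t_k),0)$, Lemma 4 gives

$$-\frac{\pi\kappa}2\Delta S\le\frac{\pi\kappa}{2L^2}\big(|v_x(t_k)|+CQ_k+CJ_k+o(1)\big).\tag{32}$$

The leading terms in (31) and (32) cancel in $\Delta Q$. Hence

$$Q_{k+1}\le(1+CL^{-2})\,Q_k+CL^{-2}\big(J_k+o(1)\big),\qquad Q_1=0.$$

Iterating at most $CL^2$ times, and using $\sum_kJ_k\le C$, gives $\max_kQ_k=o(1)$. Thus $Q(t)\le o(1)$ for all $t\ge0$, and (14) follows from (13). ∎

*Proof of Theorem 2(b) and (c).* Now $\mathcal R=o(1)$ uniformly. Sum Lemma 4 over consecutive intervals of length $1/L$, and treat any remainder with Lemma 2. The terms involving $\Delta I_x$ total $O(1/L)$. This proves (b).

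In case (c), $I_x(t)\le I_x(0)\le-c$, so $v_x\le-c'<0$ at all later times. By (15), both vortices have $x<-1$ for every $t\ge T$, with $T$ fixed. Then $S$ has changed from $2$ to $-2$, up to $o(1)$. Equation (14) and $d\sin\theta=D+o(1)$ give (16). ∎

### 4.5 Low- to high-density trajectories

*Proof of Theorem 3(a).* With $S(0)=-2+o(1)$, (13) gives

$$d(t)\le d_i\,e^{-\kappa[S(t)+2]/4}+o(1).$$

Use $d\sin\theta=D+o(1)$, with $S=2$ for transmission and $S=0$ for straddling. ∎

*Proof of Theorem 3(b).* Equation (4) is invariant under

$$w(x,y,t)\mapsto\bar w(x,-y,-t).\tag{33}$$

This map reverses $I_x$ and preserves $I_y$ and $E_{\rm ex}$.

For $\theta_i<\theta_c$, apply Theorem 2(c) to a dipole on the dense side with size $e^{-\kappa}d_i$ and $\sin\theta=e^\kappa\sin\theta_i$. At time $T$ it has size $d_i$, angle $\theta_i$ and vanishing excess energy. Its image under (33), shifted in time, is the required prepared family.

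For $\theta_i>\theta_c$, we start from the turning point. Define

$$S_*=-2+\frac4\kappa\ln\frac1{\sin\theta_i}\in(-2,2).\tag{34}$$

The excluded angles are those for which $S_*$ is an integer. Imprint two exact cores on the $x$ axis, with $x_--x_+=D$, as follows.

- If $S_*>0$, put $x_+=\operatorname{sgn}(s_0)\,\varepsilon^{1-|s_0|}$, with $s_0=S_*-1$.
- If $S_*<0$, put $x_-=\operatorname{sgn}(s_0)\,\varepsilon^{1-|s_0|}$, with $s_0=S_*+1$.

Then $S(0)\to S_*$ and $I_x(0)=0$, and the solution is invariant under (33). Theorem 2(a) applies, with initial size $D$.

The windows of Section 4.4 have total duration at most $CL^2\cdot2L^{-3}=O(1/L)$. There is therefore an inactive time $t_*=O(1/L)$, at which $S$ is within $o(1)$ of an integer. Since $d$ is nondecreasing up to $o(1)$, (14) forces this integer to be smaller than $S_*$. It follows that $d(t_*)\ge D+c$, and so $I_x(t_*)\le-c'$.

By (15), the dipole then leaves into the dilute side. Its final size is $De^{\kappa(S_*+2)/4}=d_i$, and its final angle is $\theta_i$. The symmetry (33) supplies the incoming half of the trajectory. ∎

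### 4.6 Interface capture

*Proof of Theorem 3(c).* For $\theta_c<\theta_i<\theta_s$ we have $S_*>0$. After the turning point, the dipole straddles the interface until its second vortex returns to $x=0$. In this phase $S=o(1)$, so (14) gives the size $d_m=e^{-\kappa/2}d_i$ and the direction

$$\sin\theta_m=e^{\kappa/2}\sin\theta_i=\frac{\sin\theta_i}{\sin\theta_s}.$$

By Theorem 2(b), the vortex on the dense side advances $D\tan\theta_m$ along the interface while covering the normal distance $D$. The incoming half contributes the same amount. Thus $\Lambda=2D\tan\theta_m$, which is (18). ∎

## 5 Discussion and conclusion

This section interprets the theorems and compares them with the simulations reported in [1]. The finite-size comparisons are estimates and are not covered by the limit theorems.

### 5.1 Refractive index

The dilute side has index $e^\kappa$ relative to the dense side, whatever the profile $B$. The dipole is refracted in two stages, one for each vortex.

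By (14), (15) and (24), the crossing vortex slides along the interface while its partner is effectively at rest. Each slide changes the dipole size by the factor $e^{\pm\kappa/2}$. Between the slides, the straddling dipole moves as if in a third medium of relative index $e^{\kappa/2}$. The angle $\theta_s$ is the critical angle for entering that medium.

### 5.2 Interface physics

The sign of $S_*-2$, $S_*-1$, $S_*$ and $S_*+1$ divides incidence from the dilute side into five regimes. In order of increasing angle they are:

1. refraction;
2. reflection after both vortex centres have crossed;
3. reflection after straddling, with a capture length that grows with $\theta_i$;
4. reflection after one centre has only just crossed;
5. reflection with neither centre crossing.

This is the sequence of the five regimes found numerically in [1]. Fixing $\kappa$ by their value $\theta_c=39.7^\circ$ places the other boundaries at $45.6^\circ$, $53.1^\circ$ and $63.4^\circ$. The reported boundaries are near $41.9^\circ$, $50.4^\circ$ and $54.4^\circ$. Only rough agreement can be expected, since $\ln(d_i/\xi)\approx3$ in those simulations.

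Equation (10) also suggests why capture is so long near $\theta_s$. A dipole placed symmetrically across the step and moving along it drives no flow through the interface. Its point-vortex field therefore solves the incompressible flow equations at any contrast, and the hydrodynamic part of $F$ vanishes. Only finite-core and finite-width terms remain. By Theorem 1 these cannot cancel, and they eventually release the dipole.

This picture gives a finite-contrast estimate at the level of approximation of (1). The symmetric dipole, of size $d_s$, has half its flow in each fluid. Matching its energy and momentum to those of the incoming dipole gives

$$\rho_1\ln\frac{\alpha d_s}{\xi_1}+\rho_2\ln\frac{\alpha d_s}{\xi_2}=2\rho_1\ln\frac{\alpha d_i}{\xi_1},\qquad \sin\theta_s=\frac{(\rho_1+\rho_2)\,d_s}{2\rho_1d_i}.$$

For $\rho_1/\rho_2=0.85$ and $d_i=17.9\,\xi_2$, this yields $\theta_s\approx51.5^\circ$. The peak in straddling length reported in [1] lies at $50.25^\circ$–$50.5^\circ$.

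### 5.3 Conclusion

A monotone density step conserves tangential momentum and pushes every excitation towards the dilute side. The second fact excludes indefinite capture at any contrast. In the limit (11), it also proves Snell's law for every prepared dipole incident obliquely from the dense side, even when the potential is discontinuous.

From the dilute side, we have proved the law as a sharp inequality and constructed solutions that attain it. Equality for all prepared data in that direction remains open. It would follow from an upper bound on the force matching Lemma 5.
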